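\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ar}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Radiative instability of discrete breathers in honeycomb Fermi-Pasta-Ulam lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary breathers of the scalar Fermi-Pasta-Ulam lattice
on the honeycomb, with force law $Q+aQ^2+bQ^3+cQ^4+\ldots$ and $3b>4a^2$.
Wattis and James showed formally that their envelope is the Townes soliton,
and left their stability undetermined. We construct these breathers as exact
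solutions and prove that, if $33ab-20a^3-12c\neq0$, then those of
sufficiently small amplitude $\ep$ are all linearly and orbitally unstable,
whatever the higher terms of the force. This covers every asymmetric
quartic potential for which the breathers exist. The slope of the energy
against the frequency, which we calculate explicitly, decides only the type
of instability. If the slope is negative there is a real Floquet exponent
of order $\ep^3$. If it is positive, the width of the breather oscillates,
and the oscillation is amplified by the sound which it emits. We find the
growth rate, which is of order $\ep^9$, in closed form. The instability
persists where the slope vanishes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A discrete breather is a localised oscillation of a nonlinear lattice which
repeats itself exactly in time. In this paper we ask whether the small
breathers of the honeycomb Fermi-Pasta-Ulam (FPU) lattice survive
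perturbation. We show that, for a generic potential, they do not.

MacKay and Aubry \cite{MA} proved that breathers exist in networks of weakly
coupled oscillators. For FPU systems, Aubry {\em et al.}\ \cite{AKK} gave
a variational proof, and James \cite{James} obtained the small breathers of
the chain. Bambusi {\em et al.}\ \cite{BPP} constructed small breathers of
one- and two-dimensional Klein-Gordon lattices from the ground state of the
nonlinear Schr\"odinger (NLS) equation. In two dimensions, Flach {\em et al.}\
\cite{FKM} found that the energy of such breathers does not vanish with
their amplitude.

Butt and Wattis \cite{BW1,BW2} applied multiple-scale methods to square and
hexagonal electrical lattices, and Wattis and James \cite{WJ} did so for the
honeycomb. For an asymmetric potential, the latter authors found stationary
breathers when $3b>4a^2$, with the Townes soliton as envelope. The
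two-dimensional cubic NLS equation is critical, so the stability of this
envelope depends on small corrections, as explained by Fibich and
Papanicolaou \cite{FP}. Wattis and James derived some of these corrections
for a symmetric potential, and suggested that a large quintic coefficient
in the force would give stability. They did not treat stability in the
asymmetric case.

The main general test available is the energy criterion of Kevrekidis
{\em et al.}\ \cite{KCP}: a breather in a hard potential is expected to have
a real instability when its energy decreases with frequency. As those
authors note, the test does not detect oscillatory instabilities. In the
asymmetric FPU chain, such instabilities were seen numerically by
S\'anchez-Rey {\em et al.}\ \cite{SJCA}. Flach and Gorbach \cite{FG} traced
them to the interaction of localised modes with the phonon continuum, and
Shelkan {\em et al.}\ \cite{SKH} have recently observed growing frequency
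modulations in simulations. The underlying principle, that an embedded mode
of negative energy becomes unstable when coupled to a continuum of positive
energy, was established for NLS equations by Grillakis \cite{Gr} and
Cuccagna {\em et al.}\ \cite{CPV}. Cuevas-Maraver {\em et al.}\ \cite{CKP}
studied a nonlinear version for Klein-Gordon breathers. Results of this kind
normally assume that a `Fermi golden rule' coefficient is not zero. We know
of no earlier proof of such an instability for a breather in a
two-dimensional FPU lattice.

Here we calculate the coefficient, rather than assume anything about it.
Two features of the critical dimension make this delicate. Firstly, the mode
in question is born from the scaling symmetry of the NLS equation, and lies
close to the logarithmic singularity at the foot of the acoustic band.
Secondly, rescaling does not alter the mass of the Townes soliton, so the
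source of sound has no monopole moment at leading order. We find the moment
by an identity which relates it to the response of the breather to a uniform
bias voltage.

Section \ref{sec:model} describes the lattice and states the results. In
Section \ref{sec:exist} we construct the breathers, by a Lyapunov-Schmidt
argument of the type used in \cite{BPP}, and expand their energy. Section
\ref{sec:floquet} reduces the Floquet problem to a scalar equation, whose
roots are located in Section \ref{sec:unst}. Section \ref{sec:conc}
summarises the findings and the cases which remain open.

\section{The honeycomb lattice and its breathers}
\label{sec:model}

\subsection{Geometry and linear waves}

We use the lattice of \cite{WJ}. A right-facing node $x$ has neighbours
$x+e_j$, and a left-facing node has neighbours $x-e_j$, where $e_1=(2,0)$ and
$e_{2,3}=(-1,\pm\sqrt3)$. We put $\chi(x)=1$ on the former and $\chi(x)=-1$
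on the latter. The area per node is $\Ar=3\sqrt3$. The graph Laplacian
\[
(Lf)(x)=\sum_{y\sim x}\bigl(f(x)-f(y)\bigr)
\]
satisfies $\chi L\chi=6-L$. The origin is placed at a node, at the midpoint
of a bond, or at the centre of a hexagon. We call a function
{\em invariant} if it is unchanged by the rotation about the origin through
$2\pi/3$, $\pi$ or $\pi/3$, respectively. No nonzero vector is fixed by any
of these rotations.

Let $\beta(k)=\sum_j\ee^{ik\cdot e_j}$. The acoustic wave $\psi_k(x)$ equals
$\ee^{ik\cdot x}$ on right-facing nodes and $\ee^{ik\cdot x}\bar\beta/|\beta|$
on left-facing nodes. The optical wave is $\chi\psi_k$. Their eigenvalues are
$3-|\beta|$ and $3+|\beta|$, so a function of $L$ has the kernel
\begin{equation}
F(L)(x,y)=\frac{\Ar}{4\pi^2}\int
\bigl[F(3-|\beta|)+\chi(x)\chi(y)F(3+|\beta|)\bigr]
\psi_k(x)\overline{\psi_k(y)}\,\dd k ,
\label{bloch}
\end{equation}
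where the integral is over the Brillouin zone. In this zone $3-|\beta|$
is bounded below by a positive multiple of $|k|^2$, and
\begin{equation}
3-|\beta|=3|k|^2+O(|k|^4),\qquad
\psi_k(x)=\ee^{ik\cdot x}\bigl(1+O(|k|^3)\bigr).
\label{smallk}
\end{equation}

\subsection{The governing equations}

Each node carries a charge $Q$, and each oriented bond a current $J$. With
${\sf d}$ denoting the difference along bonds, so that ${\sf d}^*{\sf d}=L$,
the equations are
\begin{equation}
\dot Q=-{\sf d}^*J,\qquad \dot J={\sf d}\,V(Q),\qquad\text{hence}\qquad
\ddot Q=-L\,V(Q).
\label{fpu}
\end{equation}
The voltage $V=\Upsilon'$ is assumed real analytic near zero, with
\[
V(Q)=Q+aQ^2+bQ^3+cQ^4+gQ^5+O(Q^6).
\]
The phase space is $\ell^2\times\ell^2$, and the energy
$E=\sum\Upsilon(Q)+\frac12\sum J^2$, with $\Upsilon(0)=0$, is conserved.
A periodic orbit is {\em orbitally unstable} if solutions starting
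arbitrarily close to it reach some fixed positive distance from it.

\subsection{Statement of the results}

Let $\phi(X)$ be the Townes soliton, that is, the positive, radial, decaying
solution of $\nabla^2\phi=\phi-\phi^3$ in the plane. It and its derivatives
are $O(\ee^{-|X|})$. We use the following facts \cite{Kw,We}. The operators
\[
\cL_+=1-\nabla^2-3\phi^2,\qquad \cL_-=1-\nabla^2-\phi^2
\]
have $L^2$ kernels spanned by $\partial_1\phi,\partial_2\phi$ and by $\phi$,
respectively. If
\[
N=\int\phi^2,\qquad P=\int\phi^6,\qquad m_2=\int|X|^2\phi^2 ,
\]
then $\int|\nabla\phi|^2=N$ and $\int\phi^4=2N$. The results involve three
constants,
\begin{gather}
\gamma=3b-4a^2,\qquad \Gamma=33ab-20a^3-12c, \label{consts}\\
\kappa=\left(12a^4-25a^2b+\tfrac{35}{8}b^2+12ac-\tfrac{10}{3}g\right)P
-\tfrac1{12}\gamma\,(9b-20a^2)N . \label{kappa}
\end{gather}

\begin{theorem}\label{thm:exist}
Let $\gamma>0$. For each of the three choices of origin, and all small
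$\ep>0$, equation (\ref{fpu}) has a periodic solution of frequency
$\omega=\sqrt{6+3\ep^2}$ with
\begin{equation}
Q=\ep\sqrt{2/\gamma}\;\chi(x)\,\phi(\ep x)\cos\omega t
-\frac{a}{\gamma}\,\ep^2\phi^2(\ep x)+O\bigl(\ep^3\ee^{-\ep|x|/2}\bigr).
\label{profile}
\end{equation}
These solutions form a branch which is analytic in $\omega$, and as $\ep\to0$
\begin{equation}
E(\omega)\to\frac{N}{\Ar\gamma},\qquad
E'(\omega)\to\frac{2\sqrt2\,\kappa}{9\gamma^3}.
\label{Elim}
\end{equation}
\end{theorem}

The main result is the following.

\begin{theorem}\label{thm:main}
Let $\gamma>0$, and suppose that $\Gamma\neq0$ or $\kappa<0$. For every
sufficiently small $\ep$, the breathers of Theorem \ref{thm:exist} have
a Floquet exponent $\lambda$ with $\Re\lambda>0$ and an eigenvector in
$\ell^2\times\ell^2$, and they are orbitally unstable. Put
$\nu=\gamma^{-1}\sqrt{3|\kappa|/m_2}$.
\begin{enumerate}
\item[(i)] If $\kappa<0$, there is a real exponent $\lambda\sim\nu\ep^3$.
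\item[(ii)] If $\kappa>0$ and $\Gamma\neq0$, there is a conjugate pair of
exponents with
\begin{equation}
\Im\lambda\sim\pm\nu\ep^3,\qquad
\Re\lambda\sim\frac{N^2\,\Gamma^2}{32\,m_2\,\gamma^3}\;\nu\,\ep^9 .
\label{rate}
\end{equation}
\end{enumerate}
\end{theorem}

For the force $Q+aQ^2+bQ^3$ of \cite{WJ}, we have $\Gamma=a(33b-20a^2)$, and
$\gamma>0$ implies $33b>20a^2$. The theorem therefore applies throughout the
range $a\neq0$, $b>\frac43a^2$ in which asymmetric breathers were predicted.

\section{Construction of the breathers}
\label{sec:exist}

\subsection{Equations for the harmonics}

It is simpler to work with the voltage $U=V(Q)$ than with the charge. We
write $Q=W(U)=U+\sum_{n\ge2}\alpha_nU^n$, where
\begin{gather*}
\alpha_2=-a,\qquad \alpha_3=2a^2-b,\qquad \alpha_4=-5a^3+5ab-c,\\
\alpha_5=14a^4-21a^2b+6ac+3b^2-g ,
\end{gather*}
so that $\gamma=2\alpha_2^2-3\alpha_3$. We seek solutions of the form
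\[
U(x,t)=\sum_{j\neq0}\chi(x)^jU_j(x)\,\ee^{ij\omega t},\qquad U_{-j}=U_j ,
\]
with real, invariant $U_j$. The factor $\chi^j$ is a delay of half a period
at the left-facing nodes, so it commutes with pointwise nonlinearities. We
may thus identify $U$ with the sequence $(U_j)$, products being convolutions
in $j$. Let $[\,\cdot\,]_j$ denote the $j$th harmonic, let $\Pi$ remove the
zeroth harmonic, and let $D$ multiply the $j$th by $j$. Put $L_j=L$ for even
$j$ and $L_j=6-L$ for odd $j$. The zeroth harmonic of
$\ddot Q=-LU$ holds automatically, and the others give
\begin{equation}
\Pi W(U)=\cK U,\qquad (\cK U)_j=\frac{L_jU_j}{j^2\omega^2}.
\label{breq}
\end{equation}
The currents are recovered as the integral of ${\sf d}U$ with zero time
average. We use the bilinear form $\ip uv=\sum_{x,j}u_j(x)v_j(x)$, and the
same notation for functions of $x$ alone.

In Section \ref{sec:monopole} we shall also need (\ref{breq}) with $W$
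replaced by
\begin{equation}
W_\sigma=W+\sigma\,(W'-1+2aW).
\label{Wsig}
\end{equation}
To first order in $\sigma$, this is $[W(\sigma+U)-W(\sigma)]/W'(\sigma)$, the
normalised response about a bias voltage $\sigma$. Its linear coefficient is
one, and $\partial_\sigma\alpha_2=-\gamma$,
$\partial_\sigma\alpha_3=4\alpha_4+2a\alpha_3$. The corresponding value
$\gamma_\sigma$ of $2\alpha_2^2-3\alpha_3$ therefore satisfies
\begin{equation}
\partial_\sigma\gamma_\sigma|_{\sigma=0}=32a^3-42ab+12c=-\Gamma-3a\gamma .
\label{dgamma}
\end{equation}

\subsection{Estimates which are uniform in $\ep$}

Let $\langle X\rangle=(1+|X|^2)^{1/2}$ and
$w(x)=\exp(\delta\langle\ep x\rangle)$. We take $\delta=\frac12$ in this
section and $\delta=\frac14$ in later sections. Let $\cY$ be the space of
complex invariant functions on the nodes for which $\|f\|=\sup w|f|$ is
finite. It is a Banach algebra, and $|\ip f{\tilde f}|\lesssim\ep^{-2}\|f\|\|\tilde f\|$.
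Here and below, implied constants are independent of $\ep$. We also define
\[
H=1+\frac{L}{3\ep^2},\qquad \|f\|_*=\|Hf\|,\qquad
R_j=\Bigl(1-\frac{L_j}{j^2\omega^2}\Bigr)^{-1}\quad(|j|\ge2).
\]
On the lattice, $\phi$ means $\phi(\ep x)$. Taylor expansion, with
derivatives taken in $X=\ep x$, gives
\begin{equation}
L\phi=-3\ep^2\nabla^2\phi-\ep^3\chi\,\phi_3-\tfrac34\ep^4\nabla^4\phi+O(\ep^5),
\qquad \phi_3=\tfrac16\sum_j(e_j\cdot\nabla)^3\phi ,
\label{taylor}
\end{equation}
and likewise for any other smooth function.

\begin{lemma}\label{lem:basic}
For small $\ep$ and $|\omega^2-6|\le\frac14$, the following hold.
\begin{enumerate}
\item[(a)] $\|f\|\le2\|f\|_*$ and
$|f(x)-f(y)|\lesssim(\ep|x-y|)^{1/2}\|f\|_*$.
\item[(b)] $\|R_j\|\le2$ and $\|(R_2-1)(\phi f)\|\lesssim\ep^{1/2}\|f\|_*$.
\item[(c)] If $\ep\to0$ with $\|f\|_*$ bounded, then along a subsequence $f$
converges locally uniformly in $X$ to a continuous invariant function
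$f_\infty=O(\ee^{-\delta|X|})$, and $Hf\to(1-\nabla^2)f_\infty$ in the sense
of distributions.
\item[(d)] The maps $f\mapsto(H-3\phi^2)f$ and
$(f,\xi)\mapsto\bigl((H-\phi^2)f-\xi\phi,\ \ep^2\ip\phi f\bigr)$, with
$\xi\in\mathbb C$, have uniformly bounded inverses, when $f$ is measured
in $\|\cdot\|_*$ and its image in $\|\cdot\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\langle X\rangle$ is convex with gradient at most one, Taylor
expansion gives $Hw^{-1}\ge(1-\delta^2-O(\ep))w^{-1}\ge\frac12w^{-1}$. The
first bound follows from the maximum principle. By (\ref{bloch}) and
(\ref{smallk}), for $x\neq y$,
\[
\|H^{-1}({\bf1}_x-{\bf1}_y)\|_{\ell^2}^2\lesssim
\int\frac{|k|\,|x-y|\,\dd k}{(1+|k|^2/\ep^2)^2}+\ep^4\lesssim\ep^3|x-y| .
\]
As $\|Hf\|_{\ell^2}\lesssim\ep^{-1}\|f\|_*$, the second bound follows from
the Cauchy-Schwarz inequality.

(b) We have $\|L_j\|\le7$ and $|j^2\omega^2|\ge23$, so the Neumann series
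converges. Also $R_2-1=R_2L/4\omega^2$, and (a) gives
$\|L(\phi f)\|\lesssim\ep^{1/2}\|f\|_*$.

(c) Use (a) and the Arzel\`a-Ascoli theorem. To identify the limit of $Hf$,
move $H$ onto a test function and apply (\ref{taylor}).

(d) For fixed $\ep$, $H$ is invertible and multiplication by $\phi^2$ is
compact, so both maps are Fredholm of index zero. If the bound failed, there
would be a sequence $\ep\to0$ with $\|f\|_*+|\xi|=1$ and images tending to
zero ($\xi$ is absent for the first map). By (c), the limit would satisfy
either $\cL_+f_\infty=0$, or $\cL_-f_\infty=\xi_\infty\phi$ with
$\int\phi f_\infty=0$. The kernel of $\cL_+$ contains no nonzero invariant
function, so $f_\infty=0$ in the first case. In the second, pairing with
$\phi$ gives $\xi_\infty=0$, and then $f_\infty=0$. Hence
$\|\phi^2f\|\to0$, and the equation gives $\|f\|_*\to0$, a contradiction.
\end{proof}

\subsection{$O(\ep^3)$: the envelope equation}

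Fix $\ep$, and let $\omega^2=6+3\ep^2\tau$, with $(\tau,\sigma)$ in a small
complex neighbourhood of $(1,0)$. Put $U_{\pm1}=\ep f$, with $\|f\|$ bounded.
The equations (\ref{breq}) with $|j|\ge2$ read
$U_j=-R_j[W_\sigma(U)-U]_j$. They define a contraction in the algebra with
norm $\sum(1+|j|)\|U_j\|$. The solution is analytic in $(f,\tau,\sigma)$, and
$U_j$ has the parity of $j$ as a function of $f$. In this norm,
\begin{equation}
U_{\pm2}=-\alpha_2\ep^2R_2f^2+O(\ep^4),\qquad U_{\pm3}=O(\ep^3),
\label{high}
\end{equation}
and the remaining harmonics together are $O(\ep^4)$. The equation for $j=1$,
multiplied by $\omega^2/3\ep^3$, becomes
\begin{equation}
\cF(f):=(H+\tau-1)f+6\alpha_3f^3-4\alpha_2^2fR_2f^2+O(\ep^2)=0 .
\label{env}
\end{equation}
The remainder is analytic, and is $O(\ep^2)$ in $\cY$ together with its
derivatives.

Let $\eta=(2\gamma)^{-1/2}$ and $\phi_\ep=\phi+\frac16\ep^3\chi\phi_3$. This
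function is invariant, because $6\chi\phi_3=\sum_{y\sim x}((y-x)\cdot\nabla)^3\phi$.
Since $L\chi\phi_3=6\chi\phi_3+O(\ep^2)$, the correction removes the third
derivatives from (\ref{taylor}), leaving
\begin{equation}
L\phi_\ep=-3\ep^2\nabla^2\phi-\tfrac34\ep^4\nabla^4\phi+O(\ep^5).
\label{taylor2}
\end{equation}
At $(\tau,\sigma)=(1,0)$ we thus have $\cF(\eta\phi_\ep)=O(\ep^2)$. By Lemma
\ref{lem:basic}(b), the derivative of $\cF$ there is
$H-3\phi^2+O(\ep^{1/2})$, which is uniformly invertible by part (d).

The implicit function theorem now gives a solution $f(\tau,\sigma)$. It is
analytic on a polydisc, and unique in a $\|\cdot\|_*$-ball about
$\eta\phi_\ep$, and the radii of both are independent of $\ep$. For real
parameters, $f$ is real. The rescaled Townes profile is then again a solution
up to $O(\ep^2)$, so
\begin{equation}
\bigl\|f-\sqrt{\tau/2\gamma_\sigma}\;\phi_{\ep\sqrt\tau}\bigr\|_*=O(\ep^2),
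\label{fapprox}
\end{equation}
where $\phi_{\ep\sqrt\tau}$ is $\phi_\ep$ with $\ep$ replaced throughout by
$\ep\sqrt\tau$. For $\tau<1$, the norms belonging to $\ep$ dominate those
belonging to $\ep\sqrt\tau$. By uniqueness, the local branches therefore join
into a single analytic branch. Substituting (\ref{high}) and (\ref{fapprox})
into $Q=W(U)$ gives (\ref{profile}).

Next, (\ref{fapprox}) gives $\ip U{\cK U}\to N/\Ar\gamma_\sigma$ for $\tau=1$
and real $\sigma$. The left side is analytic and bounded in $\sigma$, so its
derivative also converges, by Vitali's theorem. Writing
$Y=\partial_\sigma U|_{\sigma=0}$ and using (\ref{dgamma}), we find at
$\sigma=0$ that
\begin{equation}
\ip U{\cK U}\to\frac{N}{\Ar\gamma},\qquad
2\ip Y{\cK U}-3a\ip U{\cK U}\to\frac{N\,\Gamma}{\Ar\gamma^2}.
\label{bias}
\end{equation}
From now on $\sigma=0$.

\subsection{The slope of the energy}

Let ${\cal W}'=W$ with ${\cal W}(0)=0$. Solutions of (\ref{breq}) are critical
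points of
\[
\Phi=\sum_x[{\cal W}(U)]_0-\tfrac12\ip U{\cK U}.
\]
Along the branch, therefore, $\Phi'(\omega)=I$, where
$I=\omega^{-1}\ip U{\cK U}$ is the action. We have
$\Upsilon(Q)=UQ-{\cal W}(U)$, and the time average of $\sum J^2$ is
$\ip U{\cK U}$. Hence $E=\omega I-\Phi$, and
\begin{equation}
E'=\omega I'=\omega\Phi'',\qquad
\omega E'=2\omega\ip{\cK U}{\partial_\omega U}-3\ip U{\cK U}.
\label{Eprime}
\end{equation}

After the harmonics $|j|\ge2$ are eliminated, the gradient of $\Phi$ with
respect to $f$ is $6\ep^4\omega^{-2}\cF(f)$. Replacing the exact $f$ by
$\eta\phi_\ep$ thus changes $\Phi$ by only $O(\ep^6)$. Up to terms of eighth
order, the summand of $\Phi$ is
\begin{align*}
&\omega^{-2}U_1(\omega^2-6+L)U_1+U_2R_2^{-1}U_2+2\alpha_2U_1^2U_2
+\tfrac32\alpha_3U_1^4+U_3R_3^{-1}U_3\\
&\quad+4\alpha_2U_1U_2U_3+6\alpha_3U_1^2U_2^2+2\alpha_3U_1^3U_3
+8\alpha_4U_1^4U_2+\tfrac{10}3\alpha_5U_1^6 .
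\end{align*}
For $U_1=\ep\eta\phi_\ep$ we have $U_2=aR_2U_1^2+O(\ep^4)$ and
$U_3=\frac98bU_1^3+O(\ep^5)$. The error in $U_2$ enters only at eighth order,
since the quartic terms are stationary at $U_2=aR_2U_1^2$. Using
$R_2U_1^2=U_1^2+\frac1{24}LU_1^2+O(\ep^5)$, we obtain
\[
\Phi=\sum_x\Bigl[\omega^{-2}U_1(3\ep^2+L)U_1-\tfrac12\gamma U_1^4
-\tfrac1{24}a^2U_1^2LU_1^2+sU_1^6\Bigr]+O(\ep^5),
\]
where
\[
s=6\alpha_3\alpha_2^2-8\alpha_2\alpha_4+\tfrac{10}3\alpha_5-\tfrac98b^2
=\tfrac{56}3a^4-36a^2b+12ac+\tfrac{71}8b^2-\tfrac{10}3g .
\]
By Poisson summation on each sublattice, $\Ar\ep^2\sum_x$ may be replaced by
$\int\dd X$ in the smooth terms, with an error smaller than any power of
$\ep$. The equation for $\phi$ gives $\int(\nabla^2\phi)^2=P-3N$ and
$\int|\nabla\phi^2|^2=\frac43(P-2N)$. With (\ref{taylor2}), we arrive at
$\Phi=\Phi_1\ep^2+\Phi_2\ep^4+O(\ep^5)$, where
\begin{equation}
\Ar\Phi_1=\frac N{4\gamma},\qquad
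\Ar\Phi_2=-\frac N{4\gamma}-\frac{P-3N}{16\gamma}
-\frac{a^2(P-2N)}{24\gamma^2}+\frac{sP}{8\gamma^3}.
\label{Phi12}
\end{equation}

This expansion may be differentiated twice. Indeed, the function
$\varrho(\tau)=\ep^{-2}(\Phi-\Phi_1\ep^2\tau-\Phi_2\ep^4\tau^2)$ is analytic
and bounded on a fixed disc about $\tau=1$, and is $O(\ep^3)$ for real
$\tau$. Its twelfth derivative is bounded by Cauchy's estimate, so the
Landau-Kolmogorov interpolation inequality gives
$\varrho'(1),\varrho''(1)=O(\ep^{5/2})$. Since $\ep^2=(\omega^2-6)/3$,
\[
E\to4\Phi_1,\qquad
\Phi''(\omega)\to\tfrac23(\Phi_1+8\Phi_2)=\frac{2\kappa}{3\Ar\gamma^3}.
\]
This proves (\ref{Elim}), and completes the proof of Theorem \ref{thm:exist}.

\section{General theory of the Floquet problem}
\label{sec:floquet}

\subsection{Formulation}

Let $B=W'(U)-1$. A perturbation $u$ of the voltage obeys
$\partial_t^2[(1+B)u]+Lu=0$. We look for solutions
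\[
u=\ee^{i\mu\omega t}\sum_j\chi^jv_j\,\ee^{ij\omega t},\qquad
\mu=\tfrac14\ep^2\Lambda,\qquad z=\omega\mu ,
\]
with invariant $v_j$. The Floquet exponent is $\lambda=iz$, so instability
corresponds to $\Im\Lambda<0$. We work in the half-disc
\[
\mathbb D=\{|\Lambda|\le r,\ \Im\Lambda\le0\},
\]
where $r$ is small but independent of $\ep$. All estimates are uniform in
$\mathbb D$, and $o(1)$ refers to $\ep\to0$ unless stated otherwise.

Write $v=(v_j)_{j\neq0}$, keeping $v_0$ separate. The equations become
\begin{equation}
M(\mu)v+\Pi Bv_0=0,\qquad (L-z^2)v_0=z^2S,\qquad S=[Bv]_0+B_0v_0 ,
\label{floq}
\end{equation}
where $(M(\mu)v)_j=v_j+[Bv]_j-L_jv_j/\omega^2(j+\mu)^2$. The operator $M(\mu)$
is symmetric for $\ip\cdot\cdot$, and is real when $\mu$ is real. In the norm
$\sum\|v_j\|$,
\begin{equation}
M(\mu)-M(0)=\cK\,(2\mu D^{-1}-3\mu^2D^{-2})+O(|\mu|^3).
\label{Mexp}
\end{equation}
The function $S$ is the source of the acoustic field $v_0$.

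From Section \ref{sec:exist}, with errors $O(\ep^3)$ in the norm with
$\delta=\frac12$,
\begin{equation}
B_{\pm1}=-2a\ep\eta\phi,\qquad B_0=6\alpha_3\ep^2\eta^2\phi^2,\qquad
B_{\pm2}=-\tfrac12\ep^2\phi^2 ,
\label{Bexp}
\end{equation}
and the other harmonics of $B$ together are $O(\ep^3)$. Since we now use
$\delta=\frac14$, multiplication by $B_j$ maps functions of size
$\langle\ep x\rangle$ into $\cY$.

Let $Z=DU/\ep\eta$ be the phase mode. Differentiating (\ref{breq}) with
respect to $t$, $\omega$ and $\sigma$ gives
\begin{equation}
M(0)Z=0,\qquad M(0)\,\omega\partial_\omega U=-2\cK U,\qquad
M(0)Y=-\Pi B-2a\cK U .
\label{three}
\end{equation}
The sequence $Z$ is odd in $j$, whilst $U$, $Y$ and $B$ are even. In
particular, $[BZ]_0=0$.

\subsection{The zeroth harmonic: the acoustic field}

For $\Im z<0$ we have $v_0=GS$, where $G=z^2(L-z^2)^{-1}$. Define
\[
\vartheta=\ep^{-2}|z|^2\,\bigl|\log|z|\bigr| .
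\]
Then $\vartheta\lesssim\ep|\Lambda|$ in $\mathbb D$, and
$\vartheta\lesssim\ep^4|\log\ep|$ if $\Lambda=O(\ep)$.

\begin{lemma}\label{lem:green}
The kernel of $G$ extends continuously to $\mathbb D$, with $G=0$ at
$\Lambda=0$, and
\begin{equation}
|GS(x)|\lesssim\vartheta\,\langle\ep x\rangle\,\|S\| .
\label{Gbound}
\end{equation}
For real $z>0$,
\begin{equation}
\Im\ip{\bar S}{GS}=-\frac{\Ar z^2}{12}\,\bigl(1+O(z)\bigr)\,
{\rm av}\,|\widehat S(k)|^2,\qquad \widehat S(k)=\ip S{\overline{\psi_k}},
\label{ImG}
\end{equation}
where ${\rm av}$ is an average, with positive weight, over the curve
$3-|\beta(k)|=z^2$. For fixed $\ep$ and $S,\tilde S\in\cY$, as $z\to0$,
\begin{equation}
\frac{\ip{\tilde S}{GS}}{z^2\,|\log|z||}\to
\frac{\Ar}{6\pi}\sum_x\tilde S\;\sum_xS .
\label{logG}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{smallk}) and the Morse lemma, there are smooth coordinates near
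$k=0$ in which $3-|\beta|$ is the square of the radius $p$. The Jacobian is
$\frac13+O(p)$. Carrying out the angular integral in (\ref{bloch}), we find
that $(L-z^2)^{-1}$ has the kernel
\[
\int_0^{p_0}\frac{\rho_{xy}(p)\,p\,\dd p}{p^2-z^2}+O(1).
\]
The last term is analytic for small $z$ and real for real $z$. The density
is real, with $|\rho_{xy}|\lesssim1$, $|\rho_{xy}'|\lesssim1+|x-y|$ and
$\rho_{xy}(0)=\Ar/6\pi$.

The range $p>2|z|$ contributes $O(|\log|z||)$, and more precisely
$\rho_{xy}(0)|\log|z||+O(1+|x-y|)$. In the range $p<2|z|$ we subtract
$\rho_{xy}(|z|)$ and use $|p^2-z^2|\ge|p^2-|z|^2|$. The subtracted constant
contributes $O(1)$, and the rest $O(|z|(1+|x-y|))$. The kernel is thus
$O(|\log|z||+|z||x-y|)$. Summing over $y$ gives (\ref{Gbound}), and dominated
convergence gives (\ref{logG}).

Since $\rho_{xy}$ is Lipschitz, the Plemelj formula gives continuity up to the
real axis. For $z>0$, approached from below, the imaginary part of the kernel
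is $-\frac\pi2\rho_{xy}(z)$, which yields (\ref{ImG}).
\end{proof}

By dominated convergence, the operators $B_jG$ on $\cY$ are norm continuous in
$\mathbb D$ and analytic in its interior. As $\|B_0G\|\lesssim\ep^2\vartheta$,
the last two equations of (\ref{floq}) are solved by
\[
S=(1-B_0G)^{-1}[Bv]_0,\qquad v_0=GS .
\]
The remaining equation is ${\cal M}v:=M(\mu)v+\Pi BGS=0$.

\subsection{Reduction to a scalar equation}

We measure $v$, and a right-hand side $F$, by
\[
\|v\|_\sharp=\sum_{|j|=1}\|v_j\|_*+\frac1\ep\sum_{|j|\ge2}\|v_j\|,\qquad
\|F\|_\flat=\frac1{\ep^2}\sum_{|j|=1}\|F_j\|+\frac1\ep\sum_{|j|\ge2}\|F_j\| .
\]
Then $|\ip vF|\lesssim\|v\|_\sharp\|F\|_\flat$. We have $\|Z\|_\sharp=O(1)$
and, by Cauchy's estimate in $\sigma$, $\|Y\|_\sharp=O(\ep)$. From
(\ref{Mexp}), (\ref{Bexp}) and (\ref{Gbound}), $M(0)$ is uniformly bounded
between these norms, and
\begin{equation}
\begin{gathered}
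\|(M(\mu)-M(0))v\|_\flat\lesssim|\Lambda|\,\|v\|_\sharp,\\
\|S\|\lesssim\|[Bv]_0\|\lesssim\ep\|v\|_\sharp,\qquad
\|\Pi BGS\|_\flat\lesssim\vartheta\|v\|_\sharp .
\end{gathered}
\label{small}
\end{equation}

Let $n$ have components $n_{\pm1}=\pm\frac12\ep^2\phi$, and no others, so that
$\ip nZ\to N/\Ar$. In place of ${\cal M}v=0$ we solve
\begin{equation}
{\cal M}v=\xi n,\qquad \ip nv=\ip nZ ,
\label{border}
\end{equation}
for $v$ and a scalar $\xi$. We denote by $(v^\circ,\xi^\circ)$ the solution of
the same problem with $M(\mu)$ in place of ${\cal M}$, that is, with the sound
omitted.

To see that these problems are solvable, consider $M(\mu)$. Its block with
$|j|\ge2$ is uniformly invertible, by Lemma \ref{lem:basic}(b). Eliminating
this block adds $-B_1R_2B_1v_{\pm1}+O(\ep^3)$ to the equations for
$j=\pm1$. By (\ref{Bexp}) and Lemma \ref{lem:basic}(b), the resulting operator
is
\[
\tfrac12\ep^2\bigl[Hv_{\pm1}-\phi^2(2v_{\pm1}+v_{\mp1})\pm\Lambda v_{\pm1}\bigr]
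+O(\ep^{5/2})\bigl(\|v_1\|_*+\|v_{-1}\|_*\bigr).
\]
With $v_{\pm1}=v^+\pm v^-$, the equations for $v^\circ$ are therefore, up to
$O(\ep^{1/2})$,
\begin{equation}
(H-3\phi^2)v^++\Lambda v^-=0,\qquad (H-\phi^2)v^-+\Lambda v^+=\xi^\circ\phi ,
\label{pm}
\end{equation}
and $\ip nv=\ep^2\ip\phi{v^-}$. By Lemma \ref{lem:basic}(d), the map
$(v,\xi)\mapsto(M(0)v-\xi n,\ip nv)$ has a uniformly bounded inverse. By
(\ref{small}), both problems are then uniquely solvable if $r$ is small.

The pair $(v^\circ,\xi^\circ)$ is analytic and bounded in a full disc, and
$(v,\xi)$ is continuous in $\mathbb D$ and analytic in its interior. Both
equal $(Z,0)$ at $\Lambda=0$. Since $[BZ]_0=0$, we deduce from (\ref{small})
that
\begin{equation}
\|v-Z\|_\sharp+\|v^\circ-Z\|_\sharp\lesssim|\Lambda|,\quad
\|S\|\lesssim\ep|\Lambda|,\quad
\|\Pi Bv_0\|_\flat+\|v-v^\circ\|_\sharp\lesssim\vartheta|\Lambda| .
\label{apriori}
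\end{equation}
We define
\[
h(\Lambda)=16\ip nZ\,\xi/\Lambda^2,\qquad
h^\circ(\Lambda)=16\ip nZ\,\xi^\circ/\Lambda^2 .
\]
Reversing the sign of $j$ changes the signs of $\mu$, $Z$ and $n$. By
uniqueness, $\xi^\circ$ is even in $\Lambda$, so $h^\circ$ is even and
analytic. Combining this reversal with complex conjugation gives
$h(-\bar\Lambda)=\overline{h(\Lambda)}$. Pairing (\ref{border}) with $v^\circ$,
and using the symmetry of $M(\mu)$, we obtain
\begin{equation}
h-h^\circ=16\Lambda^{-2}\ip{[Bv^\circ]_0}{GS}=O(\vartheta).
\label{hdiff}
\end{equation}
Thus $h$ is continuous at $\Lambda=0$ as well, with $h(0)=h^\circ(0)$.

At a zero of $h$ with $\Im\Lambda<0$, we have a nonzero solution of
(\ref{floq}). Its component $v_0$ lies in $\ell^2$, since $z^2$ is outside the
spectrum of $L$. The charges $(1+B)u$, together with the currents obtained by
integrating ${\sf d}u$ harmonic by harmonic, then form a Floquet solution in
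$\ell^2\times\ell^2$ with $\Re\lambda>0$.

\subsection{The oscillation of the width}

We pair (\ref{border}) with $Z$. The acoustic term drops out, because
$[BZ]_0=0$. From (\ref{Mexp}), (\ref{three}) and (\ref{apriori}),
\begin{equation}
\xi\ip nZ=\frac{2\mu}{\ep\eta}\ip{\cK U}v
-\frac{3\mu^2}{\ep^2\eta^2}\ip U{\cK U}
+O\bigl(\ep^{-2}|\mu|^2|\Lambda|\bigr),
\label{Zid}
\end{equation}
and the same holds for $(v^\circ,\xi^\circ)$. For fixed $\ep$, (\ref{three})
shows that $v^\circ=Z+\mu\omega\,\partial_\omega U/\ep\eta+O(\mu^2)$. Inserting
this in (\ref{Zid}) and using (\ref{Eprime}) gives the exact relation
\begin{equation}
h(0)=2\gamma\,\omega E'(\omega)\,\ep^2
=\frac{8\kappa+o(1)}{\Ar\gamma^2}\,\ep^2 .
\label{h0}
\end{equation}
This is the form taken here by the energy criterion of \cite{KCP}.

The next coefficient comes from the generalised kernel of the critical NLS
equation \cite{We}. The Taylor coefficients of $v^\circ$ in $\Lambda$ are
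bounded in $\|\cdot\|_\sharp$. By Lemma \ref{lem:basic}(c), along subsequences
their first harmonics converge to the coefficients of a formal solution of
\[
\cL_+v^++\Lambda v^-=0,\qquad \cL_-v^-+\Lambda v^+=\xi^\circ\phi,\qquad
\int\phi\,v^-=N .
\]
This hierarchy has only one invariant decaying solution, so the whole family
converges. Write $v^-=\phi+\Lambda^2y_2+\ldots$,
$v^+=\Lambda y_1+\Lambda^3y_3+\ldots$ and
$\xi^\circ=\xi_2\Lambda^2+\xi_4\Lambda^4+\ldots$. From $\cL_+y_1=-\phi$ we have
$y_1=\frac12(\phi+X\cdot\nabla\phi)$, and so $N\xi_2=\int\phi y_1=0$. From
$\cL_-y_2=-y_1$ we have $y_2=\frac18|X|^2\phi$ plus a multiple of $\phi$.
Finally $\cL_+y_3=-y_2$, whence
\[
N\xi_4=\int\phi\,y_3=\int y_1y_2=-\frac{m_2}{16}.
\]
Putting $m=m_2/\Ar$, and using (\ref{hdiff}), we conclude that
\begin{equation}
h(\Lambda)=h(0)-\bigl(m+o(1)\bigr)\Lambda^2+O\bigl(|\Lambda|^4+\vartheta\bigr).
\label{hexp}
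\end{equation}
We take $r$, and then $\ep$, so small that
\begin{equation}
|h(\Lambda)+m\Lambda^2|\le\tfrac12mr^2\qquad\text{for }|\Lambda|=r .
\label{arc}
\end{equation}

\subsection{The strength of the source}
\label{sec:monopole}

Although $\|S\|\lesssim\ep|\Lambda|$ and $S$ is spread over $\ep^{-2}$ nodes,
its sum is much smaller than these figures suggest. The following lemma
evaluates it. We write
\[
\zeta=|\Lambda|+\ep^{-2}|h(\Lambda)|+o(1).
\]

\begin{lemma}\label{lem:mono}
For nonzero $\Lambda\in\mathbb D$,
\begin{equation}
\sum_xS=\frac{\ep\Lambda}{4\eta}\,\frac{N}{\Ar\gamma^2}\,
\bigl(\Gamma+O(\zeta)\bigr).
\label{mono}
\end{equation}
For $0<\Lambda\le r$ we have $\Im h\le0$, and
\begin{equation}
\Im h=-\frac{N^2\,\ep^6\Lambda^2}{16\,\Ar\gamma^3}\,
\bigl(\Gamma^2+O(\zeta+\zeta^2)\bigr).
\label{Imh}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Gbound}) and (\ref{apriori}),
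$\sum B_0v_0=O(\vartheta\ep|\Lambda|)=O(\ep|\Lambda|^2)$. The last identity in
(\ref{three}) gives
\[
\sum_x[Bv]_0=\ip{\Pi B}v=-\ip Y{M(0)v}-2a\ip{\cK U}v .
\]
In the first term we substitute
$M(0)v=\xi n-\Pi Bv_0-(M(\mu)-M(0))v$. Here $\ip Yn=0$ by parity, and
$\ip Y{\Pi Bv_0}=O(\ep\vartheta|\Lambda|)$. Using (\ref{Mexp}) and
(\ref{apriori}), we find
\[
-\ip Y{M(0)v}=\frac{2\mu}{\ep\eta}\ip Y{\cK U}+O(\ep|\Lambda|^2).
\]
For the second term, (\ref{Zid}) gives
\[
2\ip{\cK U}v=\frac{3\mu}{\ep\eta}\ip U{\cK U}+\frac{\eta\Lambda h}{4\ep}
+O(\ep|\Lambda|^2).
\]
Adding the contributions,
\[
\sum_xS=\frac{\mu}{\ep\eta}\Bigl[2\ip Y{\cK U}-3a\ip U{\cK U}\Bigr]
-\frac{a\eta\Lambda h}{4\ep}+O(\ep|\Lambda|^2),
\]
and (\ref{mono}) follows from (\ref{bias}).

Now let $\Lambda$ be real and positive, and pair (\ref{border}) with $\bar v$.
The quantities $\ip{\bar v}{M(\mu)v}$, $\ip n{\bar v}=\ip nZ$ and
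$\ip{\bar v_0}{B_0v_0}$ are real. Therefore
\[
\Im h=16\Lambda^{-2}\Im\ip{\bar S}{GS},
\]
which is not positive, by (\ref{ImG}). Since $S$ is invariant, its dipole
moment $\sum xS$ vanishes. On the curve in (\ref{ImG}) we have
$|k|\lesssim\ep^2\Lambda$, so (\ref{smallk}) gives
\[
\Bigl|\widehat S(k)-\sum_xS\Bigr|\lesssim|k|^2\sum_x(1+|x|^2)|S|
\lesssim\ep\Lambda^3 .
\]
Hence $\widehat S(k)$ also has the form (\ref{mono}). Substituting into
(\ref{ImG}), with $z^2=\omega^2\ep^4\Lambda^2/16$ and $\eta^{-2}=2\gamma$,
gives (\ref{Imh}).
\end{proof}

If $\Gamma\neq0$, we reduce $r$ so that the bracket in (\ref{Imh}) is
positive whenever $h(\Lambda)=0$. Then {\em $h$ has no zero in $(0,r]$}, for
at such a zero (\ref{Imh}) would give $\Im h<0$.

\section{Instability of the breathers}
\label{sec:unst}

We now prove Theorem \ref{thm:main}. The three possible signs of $E'(\omega)$
are treated in turn. No lower bound on $|E'|$ is needed, so the case
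$\kappa=0$ is included.

\subsection{Energy decreasing with frequency}

On the imaginary axis $h$ is real, and $h(-ir)>0$ by (\ref{arc}). If $E'<0$,
then $h(0)<0$ by (\ref{h0}). There is thus a zero between $0$ and $-ir$, which
gives a real exponent $\lambda>0$. This argument does not use $\Gamma\neq0$,
and it applies for all small $\ep$ when $\kappa<0$.

\subsection{Energy increasing with frequency}

Let $E'>0$ and $\Gamma\neq0$. Then $h$ has no zero on the boundary of
$\mathbb D$, and we apply the argument principle to $-h$.

By Lemma \ref{lem:mono}, $-h$ maps $[0,r]$ into the closed upper half-plane,
avoiding the origin. Its argument there is a continuous function with values
in $[0,\pi]$. It equals $\pi$ at $\Lambda=0$, and has some value
$\theta_0\le\pi/6$ at $\Lambda=r$, by (\ref{arc}). From $r$ to $0$ the
argument therefore increases by $\pi-\theta_0$. By the symmetry
$h(-\bar\Lambda)=\overline{h(\Lambda)}$, it increases by the same amount from
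$0$ to $-r$. Along the semicircle from $-r$ to $r$, (\ref{arc}) shows that it
increases by $2\pi+2\theta_0$.

The total increase is $4\pi$. Hence $h$ has exactly two zeros, counted with
multiplicity, in the interior of $\mathbb D$, and the breather is linearly
unstable.

\subsection{Stationary points of the energy}

Let $E'=0$ and $\Gamma\neq0$. We hold $\ep$ fixed and let $\Lambda\to0$ along
the negative imaginary axis. By (\ref{apriori}), $S/\Lambda$ and
$[Bv^\circ]_0/\Lambda$ converge in $\cY$ to the same real function $S_1$.
Since $h(0)=0$, (\ref{mono}) shows that $\sum S_1\neq0$. Also
$h^\circ=O(\Lambda^2)$. From (\ref{hdiff}), (\ref{Gbound}) and (\ref{logG}),
\[
\frac{h(\Lambda)}{z^2\,|\log|z||}\to\frac{8\Ar}{3\pi}\Bigl(\sum_xS_1\Bigr)^2>0 .
\]
As $z^2<0$, the function $h$ is negative at points of the axis close to the
origin. Since $h(-ir)>0$, there is again a real exponent $\lambda>0$. This
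instability is produced by the logarithmic singularity of the
two-dimensional acoustic Green's function.

\subsection{Growth rates}

Suppose that $\kappa\neq0$. By (\ref{h0}), (\ref{hexp}) and
$\vartheta\lesssim\ep|\Lambda|$, every zero of $h$ in $\mathbb D$ is $O(\ep)$.
For such $\Lambda$, the function
\[
\tilde h(\Lambda)=h(\Lambda)-h(0)+m\Lambda^2
\]
is $o(\ep^2)$. The zeros therefore satisfy
\[
\Lambda^2\sim\frac{8\kappa\,\ep^2}{\gamma^2m_2},\qquad
\lambda^2=-\frac{\omega^2\ep^4\Lambda^2}{16}\sim-\frac{3\kappa\,\ep^6}{\gamma^2m_2}.
\]
This proves part (i) of the theorem, and the first formula in (\ref{rate}).

For the second formula, let $\kappa>0$, $\Gamma\neq0$ and
$\Lambda_0=(h(0)/m)^{1/2}$. By symmetry, one of the two zeros is
$\Lambda_1+i\Lambda_2$ with $\Lambda_1\sim\Lambda_0$ and $\Lambda_2=o(\ep)$.
The other is $-\Lambda_1+i\Lambda_2$. Fix a small $t_0>0$, and consider the
lower half-disc of radius $t_0\Lambda_0$ about $\Lambda_0$. On its diameter
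$h=O(t_0\ep^2)+o(\ep^2)$, so (\ref{Imh}) gives
\[
\Im\tilde h=\Im h=-\Theta\,\ep^6\Lambda_0^2\,\bigl(1+O(t_0)+o(1)\bigr),\qquad
\Theta=\frac{N^2\Gamma^2}{16\Ar\gamma^3}.
\]
On its semicircle, $\Im\tilde h=o(\ep^2)$. The harmonic measure of the
semicircle, seen from the zero, is $O(|\Lambda_2|/t_0\Lambda_0)$. Since
$\Im\tilde h$ is harmonic, its value at the zero is
\[
-\Theta\,\ep^6\Lambda_0^2\,\bigl(1+O(t_0)+o(1)\bigr)+o(\ep)\,|\Lambda_2|/t_0 .
\]
This value also equals $2m\Lambda_1\Lambda_2$, because $h$ vanishes there.
Letting $\ep\to0$ and then $t_0\to0$, we obtain
\[
\frac{\Re\lambda}{|\Im\lambda|}=-\frac{\Lambda_2}{\Lambda_1}
\sim\frac{\Theta\,\ep^6}{2m}=\frac{N^2\Gamma^2}{32\,m_2\gamma^3}\,\ep^6 ,
\]
which completes the proof of (\ref{rate}).

\subsection{Orbital instability}

Near the breather, (\ref{fpu}) is an analytic ordinary differential equation
in $\ell^2\times\ell^2$. The Poincar\'e map on a hyperplane transverse to the
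orbit is therefore smooth. Its derivative is conjugate to the monodromy
operator taken modulo the direction of the flow, so it retains the multiplier
$\ee^{2\pi\lambda/\omega}$, whose modulus exceeds one.

A fixed point of a $C^2$ map of a Banach space is unstable if the derivative
there has spectral radius greater than one \cite[Theorem 5.1.5]{He}. If the
breather were orbitally stable, the successive returns of nearby solutions
would stay close to the fixed point, contradicting this result. The proof of
Theorem \ref{thm:main} is complete.

\subsection{Application to polynomial potentials}

For the force $Q+aQ^2+bQ^3$, the constant $\kappa/b^2$ is a quadratic in
$a^2/b\in[0,\frac34)$. The Cauchy-Schwarz inequality gives
$P\ge(\int\phi^4)^2/N=4N$. Using this in (\ref{kappa}), we find that the
quadratic is convex, positive at $0.18$, and negative at $0.2$ and
$\frac34$. It therefore changes sign exactly once, at a value
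$r_*\in(0.18,0.2)$.

For the symmetric force $Q+bQ^3+gQ^5$ we have $\Gamma=0$ and
\[
\kappa=\left(\tfrac{35}8b^2-\tfrac{10}3g\right)P-\tfrac94b^2N ,
\]
which is negative when $g\ge\frac{21}{16}b^2$. A large quintic coefficient
thus makes the small breathers unstable, contrary to the suggestion in
\cite{WJ}. Table \ref{tab} collects these cases.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Force ($b>0$) & Parameters & Instability \\ \hline
$Q+aQ^2+bQ^3$ & $0<a^2/b<r_*$ & oscillatory, rate of order $\ep^9$ \\
$Q+aQ^2+bQ^3$ & $a^2/b=r_*$ & present, rate not determined \\
$Q+aQ^2+bQ^3$ & $r_*<a^2/b<3/4$ & real, rate of order $\ep^3$ \\
$Q+bQ^3+cQ^4$ & $c\neq0$ & oscillatory, rate of order $\ep^9$ \\
$Q+bQ^3+gQ^5$ & $g\ge21b^2/16$ & real, rate of order $\ep^3$ \\ \hline
\end{tabular}
\end{center}
\caption{Consequences of Theorem \ref{thm:main} for small breathers centred
on a node, a bond or a hexagon.}
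\label{tab}
\end{table}

\section{Conclusions}
\label{sec:conc}

We have shown that the stationary breathers found formally in \cite{WJ}
correspond to exact solutions, and that for small amplitudes they can be
stable only if $33ab-20a^3-12c=0$ and $\kappa\ge0$. The first of these is a
condition of codimension one on the potential, and no choice of the quintic
or higher coefficients of the force can compensate for its failure. In
particular, the small breathers of this family are unstable for every
asymmetric quartic potential which supports them.

The calculation has a simple interpretation. When the energy increases with
frequency, the higher-order corrections to the NLS equation turn the scaling
mode of the Townes soliton into a slow oscillation of the width. In an
asymmetric potential the breather carries a static charge, which then
oscillates too and emits long acoustic waves. Since the breather lies above
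the phonon band, the oscillation has negative energy, and the emission
amplifies it. By (\ref{bias}), the strength of the source is set by
$\Gamma/\gamma$, which is the logarithmic derivative of the limiting action
with respect to a bias voltage.

The growth in (\ref{rate}) is slow: a perturbation takes of order $\ep^{-6}$
oscillations of the width to double. These breathers may therefore appear
stable in a simulation of moderate length. Also, the acoustic wavelength is of
order $\ep^{-3}$, much larger than the width of the breather, so a finite
lattice may have to be very large to show the effect.

We have not decided stability when $\Gamma=0$ and $\kappa\ge0$. Nor have we
studied perturbations which break the rotational symmetry; these could add
further instabilities, but cannot remove those found here. Moving breathers,
and the eventual fate of an unstable breather, remain to be investigated.

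\end{document}
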